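\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\allowdisplaybreaks

\title{An Elementary Approach to Middle Convolution\\ and Heun's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Takemura's integral transformation for the Fuchsian system of rank two with four singularities. The transformed system is identified by applying its coefficient matrix to a single vector, whose entries are Lagrange interpolation weights. The relation with the integral transformation of Heun's equation on the space of initial conditions of the sixth Painlev\'e equation is also proved.
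\end{abstract}

\section{Introduction}

Any second-order Fuchsian equation with four singular points can be brought to Heun's form
\begin{gather}
\frac{d^2v}{dz^2}+\left(\frac{g_0}{z}+\frac{g_1}{z-1}+\frac{g_t}{z-t}\right)\frac{dv}{dz}+\frac{\alpha\beta z-q}{z(z-1)(z-t)}v=0,\qquad g_0+g_1+g_t=\alpha+\beta+1 .\label{eq:Heun}
\end{gather}
Kazakov and Slavyanov \cite{KS} found that a suitable Euler integral sends its solutions to solutions of another equation of the same form.

The linear equation attached to the sixth Painlev\'e equation has one more singular point $z=\lambda$, which is apparent. It comes from a $2\times2$ Fuchsian system \cite{JM}. Novikov \cite{Nov}, and later Kazakov and Slavyanov \cite{KS1}, showed that it also admits an Euler transformation, and that $\lambda$ then moves by one of Okamoto's symmetries \cite{Oka0}. On the level of systems, the Euler transformation is the middle convolution of Katz \cite{Katz} and of Dettweiler and Reiter \cite{DR}. It depends on a parameter $\nu$, and it gives again a system of rank two when $\nu$ is one of the exponents $\kappa_1$, $\kappa_2$ at infinity. The case $\nu=\kappa_1$ was treated by Filipuk \cite{Fil} and Takemura \cite{TakI}. In \cite{Tak}, Takemura obtained the integral transformation of the system for $\nu=\kappa_2$, and showed that in both cases the transformation of Heun's equation appears on certain lines in Okamoto's space of initial conditions.

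The purpose of this paper is to prove these results of \cite{Tak} more simply. The proof in \cite{Tak} solves for all entries of the residue matrices in terms of $\lambda$ and its conjugate variable $\mu$. It then forms the $6\times6$ convolution, conjugates it by an explicit $6\times6$ matrix, and compares the outcome with the formulas for the new entries.

The closest earlier approach to ours is that of Boalch \cite{Boa,Boa6}, who explained Okamoto's symmetry by a Fuchsian system of rank three with residues of rank one. The direct verification in \cite[Section~2]{Boa6} uses a parametrization of that system and computer algebra. We also pass through a system of rank three, in Okubo normal form. This step, and the fact that the Euler transformation shifts its matrix by a scalar, are well known; see \cite{Har,Maz,Yam} and the recent account \cite{DM}.

Our contribution is the identification of the resulting system of rank two. Its traces, determinants and residue at infinity are visible without calculation, so it is enough to find its second column. For $\nu=\kappa_2$ we obtain this column from one vector $e$, which satisfies the one-line identity \eqref{eq:key}. The new values of $\lambda$ and $\mu$ are both read off from this identity. We use neither the explicit solution for the residue matrices, nor a change of basis, nor the deformation equations. No theorem from the papers above is assumed.

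In Section~\ref{sec:sys} we recall the Fuchsian system, and in Section~\ref{sec:SIC} we restrict it to lines in the space of initial conditions. Section~\ref{sec:MC} contains the proof of the main result, Theorem~\ref{thm:main}; it does not depend on Section~\ref{sec:SIC}. Section~\ref{sec:Heun} treats the integral transformation of Heun's equation, and Section~\ref{sec:int} treats integer values of $\nu$.

\section{The Fuchsian system of rank two}\label{sec:sys}

Fix $t\neq0,1$ and put $\Sigma=\{0,1,t\}$, $T(z)=z(z-1)(z-t)$. The indices $i,j$ run over $\Sigma$. With $e_i=1/T'(i)$, Lagrange's interpolation formula reads
\begin{gather}
\sum_i\frac{f(i)e_i}{z-i}=\frac{f(z)}{T(z)}\qquad(\deg f\le2).\label{eq:Lag}
\end{gather}
In particular $\sum_ie_i=0$. For parameters $\theta=(\theta_0,\theta_1,\theta_t,\theta_\infty)$, $\lambda\notin\Sigma$ and $\mu$, we define $\kappa_1$, $\kappa_2$, $\mu^*$ by
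\begin{gather*}
\kappa_1-\kappa_2=\theta_\infty,\qquad \kappa_1+\kappa_2=-\sum_i\theta_i,\qquad \mu^*=\mu-\sum_i\frac{\theta_i}{\lambda-i}.
\end{gather*}
Let $k\neq0$. As in \cite{JM,Tak}, $D_Y(\theta;\lambda,\mu;k)$ denotes the system
\begin{gather*}
\frac{dY}{dz}=A(z)Y,\qquad Y={}^t(y_1,y_2),\qquad
A(z)=\sum_i\frac{A_i}{z-i}=\begin{pmatrix}a_{11}(z)&a_{12}(z)\\a_{21}(z)&a_{22}(z)\end{pmatrix}
\end{gather*}
which is specified by the following conditions:
\begin{itemize}
\item[(a)] $\det A_i=0$ and $\tr A_i=\theta_i$;
\item[(b)] $\sum_iA_i=-\diag(\kappa_1,\kappa_2)$;
\item[(c)] $a_{12}(z)=k(z-\lambda)/T(z)$;
\item[(d)] $a_{11}(\lambda)=\mu$, or equivalently, in view of (a), $a_{22}(\lambda)=-\mu^*$.
\end{itemize}

\begin{lemma}\label{lem:sys}
If $\theta_\infty\neq0$, exactly one system satisfies {\rm(a)--(d)}, and it depends holomorphically on the parameters. The first components of its solutions are the solutions of
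\begin{gather}
\frac{d^2y}{dz^2}+\left(\sum_i\frac{1-\theta_i}{z-i}-\frac1{z-\lambda}\right)\frac{dy}{dz}+\frac{W(z)}{T(z)}y=0,\nonumber\\
W(z)=\kappa_1(\kappa_2+1)(z-\lambda)+T(\lambda)\mu\left(\frac1{z-\lambda}-\mu^*\right).\label{eq:scalar}
\end{gather}
\end{lemma}

\begin{proof}
By (a), $\det A(z)$ has at most simple poles. Hence (b)--(d) force
\begin{gather*}
T\det A=\Delta:=\kappa_1\kappa_2(z-\lambda)-T(\lambda)\mu\mu^*,\qquad
Ta_{11}=T(\lambda)\mu+(z-\lambda)(c-\kappa_1z)
\end{gather*}
for some constant $c$. The trace then gives $a_{22}$, and the determinant gives
\begin{gather*}
a_{21}=\frac{T^2a_{11}a_{22}-T\Delta}{k(z-\lambda)T}.
\end{gather*}
For any $c$, the numerator is a polynomial of degree at most three which vanishes at $\lambda$. All the conditions hold precisely when its coefficient of $z^3$ is zero. This coefficient is $\theta_\infty c$ plus terms free of $c$, so $c$ is uniquely determined.

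Substituting $y_2=(y_1'-a_{11}y_1)/a_{12}$ in the system gives
\begin{gather*}
y_1''-\left(\tr A+a_{12}'/a_{12}\right)y_1'+\left\{\det A-a_{12}\,(a_{11}/a_{12})'\right\}y_1=0,
\end{gather*}
which is equation \eqref{eq:scalar} by the formulas above.
\end{proof}

Equation \eqref{eq:scalar} makes sense also for $\theta_\infty=0$. It is the equation called $D_{y_1}(\theta;\lambda,\mu)$ in~\cite{Tak}, with the Hamiltonian written out, and we keep this name.

\section{Heun's equation on the space of initial conditions}\label{sec:SIC}

Okamoto's space of initial conditions \cite{Oka} is obtained by attaching further charts to the $(\lambda,\mu)$-plane. We need four of the charts of Shioda and Takano \cite{ST}:
\begin{alignat}{3}
&\lambda=i+\zeta_i(\theta_i-\xi_i\zeta_i),\qquad&&\mu=1/\zeta_i\qquad(i\in\Sigma),&\label{eq:charti}\\
&1/\lambda=\zeta_\infty(1-\theta_\infty-\xi_\infty\zeta_\infty),\qquad&&\lambda\mu=\xi_\infty\zeta_\infty-\kappa_2-1.&\label{eq:chartinf}
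\end{alignat}
The coordinates $(\xi_0,\zeta_0),(\xi_1,\zeta_1),(\xi_t,\zeta_t),(\xi_\infty,\zeta_\infty)$ are $(q_1,p_1),\dots,(q_4,p_4)$ in \cite{Tak}. We consider the lines
\begin{gather*}
L_i=\{\lambda=i,\ \mu\in\Cplx\},\qquad L_i^*=\{\zeta_i=0\},\qquad L_\infty^*=\{\zeta_\infty=0\}.
\end{gather*}
For Heun's equation \eqref{eq:Heun} we write $V(z)=\alpha\beta z-q$ and $P(z)=T(z)\sum_ig_i/(z-i)$. Note that
\begin{gather}
P(i)=g_iT'(i),\qquad P'(i)=T'(i)\sum_{j\neq i}\frac{g_i+g_j}{i-j}.\label{eq:P}
\end{gather}
We also put $h_0=\theta_1+t\theta_t$. The next lemma recovers the formulas of \cite[Section~3]{Tak}.

\begin{lemma}\label{lem:lines}
For $z\notin\Sigma$, the coefficients of equation \eqref{eq:scalar} are holomorphic in $\theta$ and in the coordinates near each of these lines. On the lines, the function $v$ below satisfies Heun's equation with the following data, where $j\neq i$.

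$(i)$ On $L_i$: $v=y$, $g_i=-\theta_i$, $g_j=1-\theta_j$, $\{\alpha,\beta\}=\{\kappa_1,\kappa_2+1\}$ and $V(i)/T'(i)=\theta_i\mu$.

$(ii)$ On $L_i^*$: $v=y/(z-i)$, $g_i=2-\theta_i$, $g_j=1-\theta_j$, $\{\alpha,\beta\}=\{\kappa_1+1,\kappa_2+2\}$ and
\begin{gather*}
\frac{V(i)}{T'(i)}=\xi_i+\sum_{j\neq i}\frac{(g_i-1)g_j}{i-j}.
\end{gather*}

$(iii)$ On $L_\infty^*$: $v=y$, $g_i=1-\theta_i$ for all $i$, $\{\alpha,\beta\}=\{\kappa_1+1,\kappa_2+1\}$ and
\begin{gather*}
q=-\xi_\infty+(\kappa_2+1)\{h_0+(1+t)\kappa_1\}.
\end{gather*}
\end{lemma}

\begin{proof}
We omit the subscripts of $\xi$ and $\zeta$.

$(i)$ The product $T(\lambda)\mu^*$ is a polynomial, and it equals $-\theta_iT'(i)$ at $\lambda=i$.

$(ii)$ We have $(\lambda-i)\mu=\theta_i-\xi\zeta$ and $(\lambda-i)\mu\mu^*=-\xi-(\theta_i-\xi\zeta)\sum_{j\neq i}\theta_j/(\lambda-j)$. Thus $W$ is holomorphic near $\zeta=0$, where it becomes
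\begin{gather*}
W=\kappa_1(\kappa_2+1)(z-i)+T'(i)\bigg(\frac{\theta_i}{z-i}+\xi+\sum_{j\neq i}\frac{\theta_i\theta_j}{i-j}\bigg).
\end{gather*}
The coefficient of $y'$ becomes $P/T$, with the polynomial $P$ of case $(i)$. The substitution $y=(z-i)v$ raises $g_i$ by $2$ and gives $V=W+P/(z-i)$. By equation \eqref{eq:P}, the poles cancel and $V(i)$ has the stated value. The coefficient of $z$ in $V$ is $\kappa_1(\kappa_2+1)+\kappa_1+\kappa_2+2=(\kappa_1+1)(\kappa_2+2)$.

$(iii)$ Put $\varepsilon=1/\lambda$, $\tau=(1-\varepsilon)(1-t\varepsilon)$ and $h=\sum_ii\theta_i/(1-i\varepsilon)$. Equation \eqref{eq:chartinf} gives
\begin{gather}
\lambda\mu^*+1=\kappa_1+\xi\zeta-\varepsilon h,\qquad \lambda\mu\,(\kappa_1+\xi\zeta)=-\kappa_1(\kappa_2+1)-\xi\varepsilon.\label{eq:inf}
\end{gather}
Since $T(\lambda)=\lambda^3\tau$, it follows that
\begin{gather*}
W=\kappa_1(\kappa_2+1)\left(z+\frac{\tau-1}{\varepsilon}\right)+\tau\xi+\tau\lambda\mu\left(h-\frac{z}{1-z\varepsilon}\right).
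\end{gather*}
This is holomorphic near $\zeta=0$, where $\varepsilon=0$, $h=h_0$ and $\lambda\mu=-\kappa_2-1$.
\end{proof}

\section{Middle convolution}\label{sec:MC}

Let $p\in\{0,1,t,\infty\}$, and let $\gamma_z$, $\gamma_p$ be loops around $w=z$ and $w=p$ with a common base point. For a function $f$ which continues analytically along all paths in $\Cplx\setminus\Sigma$, set
\begin{gather*}
I_\nu f(z)=\int_{[\gamma_z,\gamma_p]}f(w)(z-w)^\nu\,dw,\qquad [\gamma_z,\gamma_p]=\gamma_z\gamma_p\gamma_z^{-1}\gamma_p^{-1}.
\end{gather*}
The integrand returns to its initial branch along this contour, so $I_\nu(f')=\nu I_{\nu-1}f=(I_\nu f)'$. Writing $w-i=(z-i)-(z-w)$, we deduce
\begin{gather}
I_\nu\big(((w-i)f)'\big)=(z-i)(I_\nu f)'-\nu I_\nu f.\label{eq:rule}
\end{gather}
The contour is compact, and we may take it to avoid $\lambda$. A solution of equation \eqref{eq:scalar} with given initial values, and hence its integral, is holomorphic in any parameters in which the coefficients are holomorphic along the contour. A differential equation for such an integral, once proved for generic parameters, therefore persists wherever the formulas remain holomorphic. This is what we mean below by ``continuity''.

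\begin{theorem}[{\cite[Section~4]{Tak}}]\label{thm:main}
Assume $\kappa_1\neq0$ and $\mu^*\neq0$. Set $\tilde\theta=(\theta_0+\kappa_2,\theta_1+\kappa_2,\theta_t+\kappa_2,\theta_\infty+\kappa_2)$ and
\begin{gather}
\tilde\lambda=\lambda-\frac{\kappa_2}{\mu^*},\qquad \tilde\mu=\mu^*+\sum_i\frac{\tilde\theta_i}{\tilde\lambda-i},\label{eq:tilde}
\end{gather}
where $\tilde\lambda\notin\Sigma$ is assumed. For every solution $y_1$ of $D_{y_1}(\theta;\lambda,\mu)$, the functions
\begin{gather*}
\tilde y_1=I_{\kappa_2}(y_1'),\qquad
\tilde y_2=\frac{T(\lambda)\mu^*}{k}\,I_{\kappa_2}\!\left(\frac{y_1'-\mu y_1}{\lambda-w}+\frac{\mu}{\kappa_1}y_1'\right)
\end{gather*}
form a solution of $D_Y(\tilde\theta;\tilde\lambda,\tilde\mu;k)$.
\end{theorem}

In \cite{Tak}, $\mu^*$ is written as $\kappa_2/(\lambda-\tilde\lambda)$. Our assumptions only say that the formulas and the new system are defined. We prepare a lemma of linear algebra. Put $S=\diag(0,1,t)$, with rows and columns indexed by $\Sigma$.

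\begin{lemma}\label{lem:red}
Suppose that $(z-S)X'=MX$ for a constant $3\times3$ matrix $M$. Let $F$ be a $2\times3$ matrix of rank two such that $\ker F\subset\ker M$ and $FM=-KF$ for a $2\times2$ matrix $K$. Then $FX$ solves a Fuchsian system with coefficient $\tilde A(z)=\sum_i\tilde A_i/(z-i)$, where
\begin{gather}
\tilde A(z)F=F(z-S)^{-1}M,\label{eq:tA}
\end{gather}
and we have $\det\tilde A_i=0$, $\tr\tilde A_i=M_{ii}$, $\sum_i\tilde A_i=-K$.
\end{lemma}

\begin{proof}
Write $M=NF$ and take $\tilde A(z)=F(z-S)^{-1}N$. The residue $\tilde A_i$ is the $i$-th column of $F$ times the $i$-th row of $N$, so it has rank at most one and trace $(NF)_{ii}$. Finally $\sum_i\tilde A_i=FN$, and $FNF=-KF$ gives $FN=-K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By continuity we may assume $\theta_\infty\neq0$. Then $y_1$ is the first component of a solution ${}^t(y_1,y_2)$ of $D_Y(\theta;\lambda,\mu;k)$. By (a), (c) and equation \eqref{eq:Lag}, we can write
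\begin{gather*}
A_i=\begin{pmatrix}1\\r_i\end{pmatrix}\begin{pmatrix}a_i&b_i\end{pmatrix},\qquad b_i=k(i-\lambda)e_i\neq0 .
\end{gather*}
Regard $a$, $b$, $e$ as column vectors in $\Cplx^3$, and introduce the row vectors
\begin{gather*}
\ell_0=\big(1/(\lambda-i)\big)_i,\qquad \ell_1=(1,1,1),\qquad \ell_2=(r_i)_i,\qquad \ell_3=\mu\ell_1+\kappa_1\ell_0 .
\end{gather*}
Their products are as follows:
\begin{gather}
\begin{array}{c|ccc}
&a&b&e\\\hline
\ell_0&\mu&0&1/T(\lambda)\\
\ell_1&-\kappa_1&0&0\\
\ell_2&0&-\kappa_2&\mu^*/k\\
\ell_3&0&0&\kappa_1/T(\lambda)
\end{array}\label{eq:table}
\end{gather}
Indeed, the first two columns restate (b), $a_{11}(\lambda)=\mu$ and $a_{12}(\lambda)=0$. The last one comes from equation \eqref{eq:Lag} and from $k\ell_2e=\sum_ir_ib_i/(i-\lambda)=-a_{22}(\lambda)$.

\emph{Step 1: the system of rank three.} Put $x_i(w)=(a_iy_1(w)+b_iy_2(w))/(w-i)$. Then
\begin{gather}
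\ell_1x=y_1',\qquad \ell_2x=y_2',\qquad \ell_0x=\frac{y_1'-\mu y_1}{\lambda-w}.\label{eq:x}
\end{gather}
The first two equalities are the system itself. The third follows from $\frac{\lambda-w}{(\lambda-i)(w-i)}=\frac1{w-i}-\frac1{\lambda-i}$ and the first row of the table. Now $((w-i)x_i)'=a_i\ell_1x+b_i\ell_2x$, so equation \eqref{eq:rule} shows that $X=I_\nu x$ satisfies
\begin{gather}
(z-S)X'=MX,\qquad M=\nu+a\ell_1+b\ell_2,\qquad M_{ii}=\nu+\theta_i.\label{eq:Okubo}
\end{gather}

\emph{Step 2: conditions {\rm(a)} and {\rm(b)}.} Take $\nu=\kappa_2$, and let $F$ have the rows $\ell_1$ and $\frac{T(\lambda)\mu^*}{k\kappa_1}\ell_3$. Then $FX={}^t(\tilde y_1,\tilde y_2)$ by equation \eqref{eq:x}. The table gives
\begin{gather*}
Fa=\begin{pmatrix}-\kappa_1\\0\end{pmatrix},\qquad Fe=\begin{pmatrix}0\\\mu^*/k\end{pmatrix},\qquad Fb=0,\qquad Mb=0,\qquad FM=-\diag(\kappa_1-\kappa_2,-\kappa_2)F .
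\end{gather*}
So $F$ has rank two and kernel $\Cplx b$, and Lemma~\ref{lem:red} applies. The system for $FX$ satisfies (a) and (b) with $\tilde\theta_i=\theta_i+\kappa_2$, $\tilde\kappa_1=\kappa_1-\kappa_2$ and $\tilde\kappa_2=-\kappa_2$. In particular $\tilde\theta_\infty=\kappa_1=\theta_\infty+\kappa_2$ is nonzero.

\emph{Step 3: conditions {\rm(c)} and {\rm(d)}.} Since $b=k(S-\lambda)e$, the table gives
\begin{gather}
Me=\kappa_2e+\mu^*(S-\lambda)e=\mu^*(S-\tilde\lambda)e.\label{eq:key}
\end{gather}
Applying equation \eqref{eq:tA} to $e$, we obtain the second column of $\tilde A$:
\begin{gather*}
\begin{pmatrix}\tilde a_{12}(z)\\\tilde a_{22}(z)\end{pmatrix}=kF(z-S)^{-1}(S-\tilde\lambda)e .
\end{gather*}
By equation \eqref{eq:Lag}, its first entry is $k(z-\tilde\lambda)/T(z)$. This is (c). At $z=\tilde\lambda$ the right-hand side is $-kFe$, so $\tilde a_{22}(\tilde\lambda)=-\mu^*$. This is (d) for the value $\tilde\mu$ in equation \eqref{eq:tilde}.
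\end{proof}

We have $\tilde y_1=\kappa_2I_{\kappa_2-1}y_1$. Lemma~\ref{lem:sys} therefore gives Novikov's result; the values $\kappa_1\kappa_2=0$ are included by continuity.

\begin{corollary}[\cite{Nov}]\label{cor:Nov}
Assume $\mu^*\neq0$ and $\tilde\lambda\notin\Sigma$. If $y$ solves $D_{y_1}(\theta;\lambda,\mu)$, then $I_{\kappa_2-1}y$ solves $D_{y_1}(\tilde\theta;\tilde\lambda,\tilde\mu)$.
\end{corollary}

The same table settles the case $\nu=\kappa_1$.

\begin{proposition}[\cite{TakI}]\label{prop:k1}
Assume $\theta_\infty\kappa_2\mu\neq0$ and $\hat\lambda:=\lambda+\kappa_1/\mu\notin\Sigma$. If ${}^t(y_1,y_2)$ solves $D_Y(\theta;\lambda,\mu;k)$, then
\begin{gather*}
\hat y_1=I_{\kappa_1}\!\left(\frac{\kappa_1y_1+(w-\hat\lambda)y_1'}{w-\lambda}\right),\qquad \hat y_2=-\frac{\theta_\infty}{\kappa_2}I_{\kappa_1}(y_2')
\end{gather*}
form a solution of $D_Y(\theta_0+\kappa_1,\theta_1+\kappa_1,\theta_t+\kappa_1,-\kappa_2;\hat\lambda,\mu;k)$.
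\end{proposition}

\begin{proof}
Take $\nu=\kappa_1$ in equation \eqref{eq:Okubo}, and let $F$ have the rows $\ell_3/\mu=\big((\hat\lambda-i)/(\lambda-i)\big)_i$ and $-\theta_\infty\ell_2/\kappa_2$. Then $FX={}^t(\hat y_1,\hat y_2)$ by equation \eqref{eq:x}, and the table gives
\begin{gather*}
Fa=0,\qquad Ma=0,\qquad Fb=\begin{pmatrix}0\\\theta_\infty\end{pmatrix},\qquad Mb=\theta_\infty b,\qquad FM=\diag(\kappa_1,\theta_\infty)F.
\end{gather*}
The first row of $F$ is nonzero, and $a\neq0$ because $\ell_0a=\mu$. Thus $F$ has rank two and kernel $\Cplx a$, and Lemma~\ref{lem:red} yields (a) and (b). Applying equation \eqref{eq:tA} to $b$, we get $\tilde a_{12}(z)=k\sum_i(i-\hat\lambda)e_i/(z-i)$, which is (c). At $z=\hat\lambda$, the first row of the right-hand side of equation~\eqref{eq:tA} is $\ell_0M=\kappa_1\ell_0+\mu\ell_1=\ell_3$. This is $\mu$ times the first row of $F$, whence (d).
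\end{proof}

\section{Integral transformation of Heun's equation\\ and the space of initial conditions}\label{sec:Heun}

The transformation of Kazakov and Slavyanov \cite{KS} is $v\mapsto I_{\nu-1}v$. It relates Heun's equation with $\alpha=1+\nu$ to the one with
\begin{gather}
\tilde g_i=g_i-\nu,\qquad \tilde\alpha=1-\nu,\qquad \tilde\beta=\beta-\nu,\qquad
\tilde q=q-\nu\{(1+t)(g_0-\nu-1)+tg_1+g_t\}.\label{eq:KS}
\end{gather}
The form given in \cite{Tak} is obtained by putting $\eta=1-\nu$. We shall derive this transformation from Section~\ref{sec:MC}.

First we rewrite the last relation in \eqref{eq:KS}, granting the other three. Comparing the two coefficients, we see that it is equivalent to $\tilde V=V-\nu P'+\frac12\nu(\nu+1)T''$. The coefficients of $z$ agree automatically, so it suffices to test this at one point $z=i$. By equation \eqref{eq:P}, the test is
\begin{gather*}
\frac{\tilde V(i)-V(i)}{T'(i)}=\sum_{j\neq i}\frac{\nu(\nu+1-g_i-g_j)}{i-j}.
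\end{gather*}
The numerator on the right is the increment of both $g_i(g_j-1)$ and $(g_i-1)g_j$ under $g\mapsto g-\nu$. Hence the relation holds as soon as one of
\begin{gather}
J_i=\frac{V(i)}{T'(i)}-\sum_{j\neq i}\frac{g_i(g_j-1)}{i-j},\qquad
J_i^*=\frac{V(i)}{T'(i)}-\sum_{j\neq i}\frac{(g_i-1)g_j}{i-j}\label{eq:J}
\end{gather}
is unchanged. On $L_\infty^*$, where $g_i=1-\theta_i$, we use instead the relation as it stands:
\begin{gather}
q-\tilde q=\nu\{h_0+(1+t)(\kappa_1+\kappa_2+1-\nu)\}.\label{eq:KSinf}
\end{gather}

Next we consider two of Okamoto's involutions, in the notation of \cite{Tak}:
\begin{align*}
s_2\colon\ &(\theta_i,\kappa_1,\kappa_2;\lambda,\mu)\mapsto(\theta_i+\kappa_1,-\kappa_1,\kappa_2-\kappa_1;\lambda+\kappa_1/\mu,\mu),\\
\rho=s_0s_3s_4\colon\ &(\theta_i,\kappa_1,\kappa_2;\lambda,\mu)\mapsto(-\theta_i,-\kappa_2,-\kappa_1;\lambda,\mu^*).
\end{align*}
The change of parameters in Proposition~\ref{prop:k1} is $s_2$, and that in Theorem~\ref{thm:main} is $\sigma=\rho s_2\rho$.

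\begin{lemma}\label{lem:maps}
$(i)$ In each of the charts \eqref{eq:charti}, \eqref{eq:chartinf}, the map $s_2$ is the identity.

$(ii)$ If $\theta_i\neq0$, then $\rho$ is biholomorphic near $L_i$ and maps it onto $L_i^*$. The image has the coordinate $\xi^*=\theta_i\mu-\sum_{j\neq i}\theta_i\theta_j/(i-j)$.

$(iii)$ The map $\rho$ is biholomorphic near $L_\infty^*$ and maps it onto $L_\infty^*$. The image has the coordinate $\xi^*=\xi_\infty-(1-\theta_\infty)h_0$.
\end{lemma}

\begin{proof}
$(i)$ In the chart \eqref{eq:charti}, $\zeta=1/\mu$ and $\xi\zeta=\theta_i-(\lambda-i)\mu$ are unchanged. In the chart \eqref{eq:chartinf}, $\xi\zeta=\lambda\mu+\kappa_2+1$ is unchanged. So is $\zeta$, because $\mu=-\zeta(1-\theta_\infty-\xi\zeta)(1+\kappa_2-\xi\zeta)$ and $s_2$ interchanges $1-\theta_\infty$ with $1+\kappa_2$.

$(ii)$ Put $m=\mu-\sum_{j\neq i}\theta_j/(\lambda-j)$, so that $\mu^*=m-\theta_i/(\lambda-i)$. The coordinates of the image are
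\begin{gather*}
\xi^*=m\{\theta_i-(\lambda-i)m\},\qquad \zeta^*=-\frac{\lambda-i}{\theta_i-(\lambda-i)m}.
\end{gather*}
The inverse map is $\lambda-i=-\zeta^*(\theta_i+\xi^*\zeta^*)$, $m=\xi^*/(\theta_i+\xi^*\zeta^*)$.

$(iii)$ By equation \eqref{eq:inf}, $\xi^*\zeta^*=\lambda\mu^*-\kappa_1+1=\xi\zeta-\varepsilon h$. Since $\varepsilon$ and $\theta_\infty$ are unchanged, equation \eqref{eq:chartinf} gives $1/\zeta^*=1/\zeta+h$. Hence
\begin{gather*}
\zeta^*=\zeta/(1+h\zeta),\qquad \xi^*=(1+h\zeta)\{\xi-h(1-\theta_\infty-\xi\zeta)\}.
\end{gather*}
These are holomorphic near $\zeta=0$, and $\rho$ is its own inverse.
\end{proof}

We can now prove the two theorems of \cite[Section~5]{Tak} on lines in the space of initial conditions.

\begin{theorem}\label{thm:k2}
Let $L=L_\infty^*$, or let $L=L_i$ with $\theta_i(\theta_i+\kappa_2)\neq0$. Then $\sigma$ maps $L$ onto the line $L$ for the new parameters. Heun's equations at corresponding points are related by \eqref{eq:KS} with $\nu=\kappa_2$, and the transformation of Corollary~\ref{cor:Nov} restricts to the transformation $v\mapsto I_{\nu-1}v$ between them.
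\end{theorem}

\begin{proof}
By Lemma~\ref{lem:maps}, $\sigma=\rho s_2\rho$ is biholomorphic near $L$, maps $L$ onto $L$, and preserves $\xi^*$. By continuity, Corollary~\ref{cor:Nov} remains valid on $L$, where $v=y$.

Since $\tilde\theta_i=\theta_i+\nu$, $\tilde\kappa_1=\kappa_1-\nu$ and $\tilde\kappa_2=-\nu$, the first three relations in \eqref{eq:KS} are read off from Lemma~\ref{lem:lines}. On $L_i$ the same lemma gives $J_i=\xi^*$, so the fourth holds too. On $L_\infty^*$ it gives
\begin{gather*}
q=-\xi^*+\kappa_1\{h_0+(1+t)(\kappa_2+1)\},\qquad \tilde q=-\xi^*+(\kappa_1-\kappa_2)(h_0+1+t),
\end{gather*}
where we used $\tilde h_0=h_0+(1+t)\nu$. The difference is equation \eqref{eq:KSinf}.
\end{proof}

\begin{theorem}\label{thm:k1}
Let $L=L_0^*$, $L_1^*$, $L_t^*$ or $L_\infty^*$. Then $s_2$ maps $L$ onto the line $L$ for the new parameters. Heun's equations at corresponding points are related by \eqref{eq:KS} with $\nu=\kappa_1$, and the transformation $y_1\mapsto\hat y_1$ of Proposition~\ref{prop:k1}, normalized by a constant factor, restricts to the transformation $v\mapsto I_{\nu-1}v$ between them.
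\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:maps}\,$(i)$, and the first three relations in \eqref{eq:KS} are again read off from Lemma~\ref{lem:lines}. On $L_i^*$ the fourth holds because $J_i^*=\xi_i$. On $L_\infty^*$ we have $\tilde q=-\xi_\infty+(\kappa_2-\kappa_1+1)h_0$, which gives equation \eqref{eq:KSinf}.

It remains to restrict the integral, which we may do by continuity. On $L_i^*$ we have $\lambda=\hat\lambda=i$ and $y_1=(w-i)v$, so equation \eqref{eq:rule} gives
\begin{gather*}
\hat y_1=I_\nu\big(\nu v+((w-i)v)'\big)=(z-i)\,\nu I_{\nu-1}v .
\end{gather*}
On $L_\infty^*$ we have $1/\lambda=1/\hat\lambda=0$ and $y_1=v$, so
\begin{gather*}
\frac{\lambda}{\hat\lambda}\,\hat y_1=I_\nu\!\left(\frac{(1-w/\hat\lambda)y_1'-\kappa_1y_1/\hat\lambda}{1-w/\lambda}\right)
\end{gather*}
becomes $I_\nu(v')=\nu I_{\nu-1}v$. In both cases $I_{\nu-1}v$ solves the new Heun equation for $\nu\neq0$, and hence for all $\nu$ by continuity.
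\end{proof}

By Lemma~\ref{lem:lines}\,$(ii)$, every Heun equation with $\alpha=1+\nu$ occurs on $L_0^*$ with $\kappa_1=\nu$. Thus we recover the following result for all values of the parameters.

\begin{corollary}[\cite{KS}]\label{cor:KS}
If $v$ solves equation \eqref{eq:Heun} with $\alpha=1+\nu$, then $I_{\nu-1}v$ solves Heun's equation with the parameters \eqref{eq:KS}.
\end{corollary}

The condition $\theta_i(\theta_i+\kappa_2)\neq0$ in Theorem~\ref{thm:k2} is imposed in the argument of \cite{Tak}, although it is not repeated in the statement there. It is necessary unless $\kappa_2=0$, in which case $\sigma$ is the identity. Indeed, if $\theta_i=0\neq\kappa_2$, then $\mu^*$ is finite on $L_i$, so $\tilde\lambda\neq i$. If $\theta_i+\kappa_2=0\neq\theta_i$, then $\tilde\mu$ has a pole along $L_i$. For these values \cite{Tak} obtains the transformation of Heun's equation by a limit, and Corollary~\ref{cor:KS} includes them.

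\section{The case of an integer parameter}\label{sec:int}

When $\nu$ is an integer, the integral over $[\gamma_z,\gamma_p]$ may vanish. Apart from continuity, however, the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:k1} used only linearity and equation \eqref{eq:rule}. Let $C_p$ be a loop around $p$ which starts and ends at $z$, and consider the operators
\begin{gather}
f\mapsto\left(\frac{d}{dz}\right)^{-\nu-1}f(z)\quad(\nu\in\Zint_{<0}),\qquad
f\mapsto\int_{C_p}f(w)(z-w)^\nu\,dw\quad(\nu\in\Zint_{>0}).\label{eq:int}
\end{gather}
The first satisfies equation \eqref{eq:rule} by Leibniz' rule. The second satisfies it because $(z-w)^\nu$ vanishes at both ends of $C_p$. Both depend holomorphically on the parameters in $f$. Hence no separate argument is needed for this case (compare \cite[Section~6]{Tak}).

\begin{proposition}
If $\kappa_2$ $($resp.\ $\kappa_1)$ is a nonzero integer, then Theorem~\ref{thm:main} $($resp.\ Proposition~\ref{prop:k1}$)$ remains true when $I_{\kappa_2}$ $($resp.\ $I_{\kappa_1})$ is replaced by the corresponding operator \eqref{eq:int}, applied to the whole of its argument.
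\end{proposition}

\end{document}
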